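\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Riesz capacities]{Concavity and non-concavity of Riesz capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Brunn-Minkowski inequality for the Riesz $p$-capacity of convex bodies in $\rn$ fails for $p<N-\frac52$. This disproves a conjecture of Novaga and Ruffini in every dimension $N\ge3$ and decides the question for all integer exponents. In the open range $N-2<p<N-1$ we prove the inequality, with its equality cases, for coaxial bodies of revolution when $N\ge3$ and for planar bodies with two common axes of symmetry.
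\end{abstract}

\maketitle

\section{Introduction}
Riesz capacities measure the size of a conductor whose charges repel each other according to a power law. They include the electrostatic and the logarithmic capacity, as well as the capacities associated with the fractional Laplacian.

In what follows $N\ge2$, $p<N$, and a \emph{convex body} is a compact convex subset of $\rn$ with nonempty interior.

\medskip
\emph{The Riesz $p$-capacity}

\noindent Let $k_p(r)=(r^{-p}-1)/p$ for $p\neq0$ and $k_0(r)=-\log r$. For a nonempty compact set $K$ we put
$$
V_p(K)=\min_\mu I_p(\mu),\qquad I_p(\mu)=\iint k_p(|x-x'|)\,d\mu(x)\,d\mu(x'),
$$
where $\mu$ runs over the probability measures on $K$, and we define $\Ca_p(K)$ by $k_p(\Ca_p(K))=V_p(K)$. For $p>0$ this means $\Ca_p(K)^{-p}=\min\iint|x-x'|^{-p}d\mu\,d\mu$. The capacity so normalized is homogeneous of degree one.

\medskip
\emph{The Brunn-Minkowski problem}

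\noindent For which $N$ and $p$ does
\begin{equation}\label{bm}
\Ca_p\big((1-\la)K_0+\la K_1\big)\ge(1-\la)\Ca_p(K_0)+\la\Ca_p(K_1)
\end{equation}
hold for all convex bodies $K_0,K_1\subset\rn$ and all $\la\in(0,1)$?

\medskip
The classical exponent is $p=N-2$. There (\ref{bm}) is due to Pommerenke \cite{Po} for $N=2$ and to Borell \cite{B} for $N\ge3$; see \cite{CJL} for the equality case and \cite{CoS} for nonlinear variational capacities. Novaga and Ruffini \cite{NR} treated $p=N-1$ and conjectured that (\ref{bm}) holds for all $0<p<N$ \cite[Conjecture 3.3]{NR}.

Recently Akman \cite{A} extended the classical case to compact sets, and Clark and Laugesen \cite{CL} proved (\ref{bm}) for compact sets when $N-1\le p<N$. They conjecture the same for $N-2<p<N-1$ \cite[Conjecture 3]{CL}. They also derive counterexamples from the failure of the isodiametric inequality: in the plane for $p<-0.856\ldots$ and, by \cite{BCH}, for each fixed $p>0$ in all sufficiently large dimensions.

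In this paper we give counterexamples which start half a unit below the classical exponent, in every dimension. We then enter the range $N-2<p<N-1$, where the known comparison argument breaks down, and prove (\ref{bm}) under symmetry assumptions.

\section{Main Results}

Our first theorem settles the conjecture of Novaga and Ruffini, in the negative, in each dimension $N\ge3$.

\begin{theorem}\label{fail}
Let $N\ge2$ and $-1<p<N-\frac52$. Then (\ref{bm}) fails for some pair of convex bodies in $\rn$.
\end{theorem}

For $p\le-1$ a planar counterexample is already in \cite{CL}. Together with \cite{Po}, \cite{B} and \cite{NR}, the theorem gives a complete answer for integer exponents.

\begin{cor}
Let $N\ge2$ and let $p$ be an integer with $0\le p<N$. Then (\ref{bm}) holds for all convex bodies in $\rn$ if and only if $N\le p+2$.
\end{cor}

For instance, (\ref{bm}) fails for the logarithmic capacity in $\R^3$ and for the Coulomb kernel $|x|^{-1}$ in $\R^4$.

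We turn to the positive results, which are new for $N-2<p<N-1$.

\begin{theorem}\label{plane}
Let $0<p<2$ and let $K_0,K_1\subset\R^2$ be convex bodies with two common axes of symmetry. Then (\ref{bm}) holds, with equality if and only if $K_0$ and $K_1$ are homothetic.
\end{theorem}

The proof starts from the idea which Bianchini and Salani \cite{BS} apply to Bernoulli problems, and which goes back to \cite{B} and \cite{CoS}: a competitor for the Minkowski sum is obtained by adding level sets. In those papers the competitor is a subsolution. For $p<N-1$ the equation satisfied by the potential has a drift term of the wrong sign for this purpose (see \cite{CL}). We therefore add only the \emph{horizontal slices} of the level sets, and use the resulting function to bound the energy from above. This is in the spirit of the method of prescribed level surfaces \cite{PS2}, and it gives an upper bound for the second variation of the capacity.

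\begin{theorem}\label{rev}
Let $N\ge3$ and $N-2<p<N$. Fix a convex body $S\subset\R^{N-1}$ containing the origin in its interior. Let $K_0,K_1\subset\rn$ be convex bodies all of whose nonempty sections by hyperplanes $\{x_N=t\}$ have the form $rS\times\{t\}$, $r\ge0$. Then (\ref{bm}) holds, with equality if and only if $K_0$ and $K_1$ are homothetic.
\end{theorem}

When $S$ is a ball centered at the origin, these are the convex bodies of revolution about the $x_N$-axis. As in the uniqueness proof of \cite{BS}, we show that two different extremal objects could be combined into a strictly better one. Here the combination exchanges the upper parts of two bodies and leaves their Minkowski sum unchanged. It is related to the uncrossing arguments for submodular functions \cite{Lo}, and was suggested to us by Connelly's theorem on stressed convex polygons \cite{Co}.

We do not prove the whole conjecture of Clark and Laugesen: for general convex bodies the range $N-2<p<N-1$ remains open, and so does the range $N-\frac52\le p<N-2$.

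Section \ref{prelim} collects standard facts. Section \ref{aux} contains a lemma on the gradient of the potential, which leads to Theorem \ref{plane} in Section \ref{secplane}. Theorems \ref{rev} and \ref{fail} are proved in Sections \ref{secrev} and \ref{secfail}, which depend only on Section \ref{prelim}.

\section{Notation and Preliminaries}\label{prelim}

The letter $C$ denotes positive constants which may change from line to line.

\subsection{Convex sets and capacities}
We write $h_K$ for the support function of a compact convex set $K$, so that $h_{K+L}=h_K+h_L$. If $K$, $L$ and $K\cup L$ are convex, then (see \cite[Section 3.1]{S})
\begin{equation}\label{val}
K+L=(K\cup L)+(K\cap L).
\end{equation}

For the following facts we refer to \cite{La} and \cite{BHS}. The capacity $\Ca_p$ is monotone, invariant under isometries, independent of the ambient dimension and upper semicontinuous in the Hausdorff metric. By monotonicity and homogeneity, it is continuous on convex bodies. Segments have zero capacity if $p\ge1$. For $p>-2$ and compactly supported probability measures $\mu\ne\nu$ of finite energy,
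\begin{equation}\label{posdef}
I_p(\mu-\nu)>0 .
\end{equation}
In particular the minimizer of $I_p$, called the equilibrium measure, is unique when $V_p(K)$ is finite.

\subsection{The extended potential}
Let $\max\{0,N-2\}<p<N$ and put
$$
s=\frac{N-p}2\in(0,1),\qquad a=1-2s,\qquad \CC(K)=\Ca_p(K)^p .
$$
Points of $\rn\times[0,\infty)$ are written $X=(x,y)$. We call $W$ \emph{admissible} for $K$ if it is continuous on this half-space, locally Lipschitz for $y>0$, vanishes at infinity and is at least $1$ on $K\times\{0\}$. By the extension theorem of Caffarelli and Silvestre \cite{CaS} (see also \cite{La}, \cite{NR}),
\begin{equation}\label{dir}
\CC(K)=\inf\{\E(W):W\text{ admissible}\},\qquad \E(W)=c_0\int y^a|DW|^2\,dX,
\end{equation}
with $c_0=c_0(N,p)>0$. If $K$ is a convex body with equilibrium measure $\mu$, the unique minimizer is
\begin{equation}\label{pot}
U_K(x,y)=\CC(K)\int\big(|x-x'|^2+y^2\big)^{-p/2}\,d\mu(x').
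\end{equation}
It takes values in $(0,1]$, equals $1$ on $K\times\{0\}$, is smooth elsewhere in the closed half-space, and solves
\begin{equation}\label{eq}
\Delta U+\frac ay\,U_y=0\qquad\text{for }y>0 .
\end{equation}
Moreover $U_K(\cdot,y)$ is the convolution of $U_K(\cdot,0)$ with the probability density proportional to $y^{2s}(|x|^2+y^2)^{-N/2-s}$.

Replacing two functions by their maximum and minimum preserves the sum of their energies. This gives Choquet's inequality
\begin{equation}\label{choquet}
\CC(K\cup L)+\CC(K\cap L)\le\CC(K)+\CC(L)
\end{equation}
and, by uniqueness of minimizers, $U_K\le U_L$ for convex bodies $K\subseteq L$. Finally,
\begin{equation}\label{strict}
\CC(K)<\CC(L)\quad\text{if $K$ is compact, $L$ is a convex body and $K\subsetneq L$.}
\end{equation}
Otherwise the equilibrium measure of $L$ would be carried by $K$. Since $\Delta|x|^{-p}>0$ for $x\neq0$, the function $U_L(\cdot,0)$ would be strictly subharmonic in the nonempty open set $\operatorname{int}L\setminus K$, where it is constant.

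\subsection{Planar bodies with two axes}
Let $N=2$, let $n(\theta)=(\cos\theta,\sin\theta)$ and let $J$ be the rotation by $\pi/2$. Support functions are regarded as functions of $\theta$, and we set
$$
\A(\varphi)=\frac12\int_0^{2\pi}\big(\varphi^2-\varphi'^2\big)\,d\theta .
$$
Two distinct axes of symmetry of a convex body meet at an interior point, which we take as the origin. If the two reflections generate an infinite group, the body is a disc. Hence it is enough to consider bodies invariant under a finite dihedral group $G$ containing at least two reflections. The axes of $G$ divide the plane into closed sectors of opening at most $\pi/2$, which we call \emph{chambers}.

A $G$-invariant convex body $K$ is called \emph{regular} if $\bd K$ is of class $C^\infty$ with positive curvature. We denote by $\|x\|_K$ its gauge and, for $x\ne0$, by $n(\vartheta(x))$ the outer normal to $K$ at $x/\|x\|_K$. Notice that $|D\vartheta(x)|\le C/|x|$.

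\section{An auxiliary lemma}\label{aux}

\begin{lemma}\label{grad}
Let $0<p<2$ and let $K\subset\R^2$ be regular. Set $U=U_K$, $\xi=D_xU$ and $\rho(X)=\dist(X,K\times\{0\})$. Then:
\begin{enumerate}
\item[(i)] $\xi(0,y)=0$ for $y>0$, while $\xi\ne0$ and $\langle\xi,n(\vartheta)\rangle\le0$ wherever $x\ne0$ and $\rho>0$;
\item[(ii)] $|\langle\xi,Jn(\vartheta)\rangle|\le C\rho\,|DU|$ for $x\ne0$, $y>0$;
\item[(iii)] $|DU|\le C\min\{y^{2s-1},y^{-p-1}\}$ for $x\in\frac12K$, $y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from the symmetry of $U$. For the second we use Alexandrov's moving planes. Let $e$ be a unit normal to an axis of $G$, let $l>0$, and let $\sigma$ be the reflection in the vertical plane $\langle x,e\rangle=l$. Consider the function equal to $\max\{U,U\circ\sigma\}$ where $\langle x,e\rangle\le l$ and to $\min\{U,U\circ\sigma\}$ elsewhere. It has the same energy as $U$. It is admissible, because $\sigma$ maps $K\cap\{\langle x,e\rangle\ge l\}$ into $K$. Hence it coincides with $U$.

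It follows that $\langle\xi,e\rangle\le0$ where $\langle x,e\rangle>0$. For $y>0$ the inequality is strict, by the strong maximum principle applied to the solution $\langle\xi,e\rangle$ of (\ref{eq}). Every $x\neq0$ lies off some axis, so $\xi(x,y)\ne0$ for $y>0$. If $y=0$ and $x\notin K$, we get $\xi\ne0$ by differentiating (\ref{pot}) in a direction which separates $x$ from $K$. Finally, the sign conditions say that $-\xi$ belongs to any chamber containing $x$. So does $n(\vartheta(x))$, and therefore these two vectors form an angle of at most $\pi/2$.

(ii) Let $Y(x)=\alpha x+\beta Jx+v$ satisfy $\langle Y,\nu\rangle\ge0$ on $\bd K$, where $\nu$ is the outer normal. The flow $\sigma_t$ of $Y$ consists of similarities of ratio $e^{\alpha t}$, and $\sigma_tK\supseteq K$ for $t\ge0$. Thus
$$
U(\sigma_tx,e^{\alpha t}y)\le U_{\sigma_tK}(\sigma_tx,e^{\alpha t}y)=U(x,y),
$$
whence
\begin{equation}\label{simil}
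\langle Y(x),\xi\rangle+\alpha yU_y\le0 .
\end{equation}
Taking $Y(x)=x-v$, with $v$ ranging over $K$, we obtain
\begin{equation}\label{inner}
\dist(x,\bd K)\,|\xi|\le y|U_y|\qquad\text{for }x\in K .
\end{equation}

Now let $z\in\bd K$, let $r_z$ be the radius of curvature at $z$, and put $o=z-r_z\nu(z)$. The function $z'\mapsto\langle J(z'-o),\nu(z')\rangle$ on $\bd K$ vanishes at $z$ together with its first derivative, while $\langle z'-z,\nu(z')\rangle\ge|z'-z|^2/C$. Hence, for a large $\alpha$ independent of $z$, (\ref{simil}) applies to both fields $Y(x)=\alpha(x-z)\pm J(x-o)$. Since $J(x-o)=r_zJ\nu(z)+J(x-z)$, this gives
$$
r_z\,|\langle\xi,J\nu(z)\rangle|\le(\alpha+1)\,|x-z|\,|\xi|+\alpha y|U_y| .
$$
Choose $z=x/\|x\|_K$, so that $|x-z|\le C\dist(x,\bd K)$. The claim follows directly if $x\notin K$, and from (\ref{inner}) if $x\in K$.

(iii) The bound $Cy^{-p-1}$ comes from (\ref{pot}). The convolution formula gives $0\le1-U\le Cy^{2s}$ for $x\in\frac34K$. For $y\le1$, the interior gradient estimate for (\ref{eq}) in balls of radius comparable to $y$ then gives the other bound.
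\end{proof}

\section{Proof of Theorem \ref{plane}}\label{secplane}

Let us first explain the construction. Suppose that the slices $\{x:U(x,y)\ge\tau\}$ were smooth convex bodies, with support functions $h(\theta,y,\tau)$. The energy density in the variables $(\theta,y,\tau)$ would be
$$
y^a\,(h+h_{\theta\theta})\,\frac{1+h_y^2}{|h_\tau|},
$$
which is \emph{affine} in $t$ when $h$ is replaced by $h+t\varphi(\theta)$. A second order term could then arise only where a slice shrinks to a point. We do not know that the slices are convex, and the proof does not use this formula. Instead we move each point as the Minkowski addition would move it, according to the direction of $\xi$.

\begin{prop}\label{second}
Let $0<p<2$, let $K\subset\R^2$ be regular and let $\varphi$ be smooth and $2\pi$-periodic. For small $|t|$ let $K(t)$ be the body with support function $h_K+t\varphi$. Then
$$
\limsup_{t\to0}\frac{\CC(K(t))+\CC(K(-t))-2\,\CC(K)}{t^2}\le2\,m(K)\,\A(\varphi),
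$$
where $m(K)=c_0\int_0^\infty y^a\,\bd_yU_K(0,y)^2\,dy$.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{grad} and set
$$
\Gamma=\varphi\,n+\varphi'Jn,\qquad\text{so that}\qquad\Gamma'=(\varphi+\varphi'')\,Jn .
$$

\emph{Step 1: horizontal deformations.}
Let $Z:\R^2\times[0,\infty)\to\R^2$ be bounded and Lipschitz, with $Z(x,0)=\Gamma(\vartheta(x))$ on $\bd K$. For small $|t|$ the map $T_t(x,y)=(x+tZ(x,y),y)$ is a bi-Lipschitz homeomorphism of the half-space. It sends the point of $\bd K$ with normal $n(\theta)$ to the point of $\bd K(t)$ with the same normal. Hence it maps $K\times\{0\}$ onto $K(t)\times\{0\}$, and $U^t=U\circ T_t^{-1}$ is admissible for $K(t)$.

Let $M=D_xZ$ and let $DZ=(M,Z_y)$ be the full $2\times3$ Jacobian matrix. The chain rule gives, almost everywhere,
$$
(DU^t)\circ T_t=DU-t\,(DZ)^T\xi+t^2(DZ)^TM^T\xi+O(|t|^3)|DU| ,
$$
and $\det DT_t=1+t\tr M+t^2\det M$. Using $(\tr M)I-M^T=\cof M$ and $M^T\cof M=(\det M)I$, we find that the coefficient of $t^2$ in $|(DU^t)\circ T_t|^2\det DT_t$ is
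\begin{equation}\label{Q}
Q=|(DZ)^T\xi|^2+(U_y^2-|\xi|^2)\det M-2U_y\,\langle Z_y,(\cof M)\xi\rangle .
\end{equation}
By (\ref{dir}), the upper limit in the statement does not exceed $2c_0\int y^aQ\,dX$. Notice that the last two terms of (\ref{Q}) vanish wherever $DZ$ has rank at most one.

\emph{Step 2: choice of $Z$.}
Where $x\ne0$ and $\rho>0$, let $\omega$ be the signed angle from $n(\vartheta)$ to $-\xi$. By Lemma \ref{grad}(i), $\omega$ is smooth and $|\omega|\le\pi/2$. Put $\zeta(r)=\min\{1,(r-1)_+\}$. For $0<\ep<\frac14$ and $R>1$ define
$$
g=\frac\pi2\min\Big\{\zeta\Big(\frac{\|x\|_K}\ep\Big),\ \zeta\Big(\frac\rho\ep\Big),\ 1-\zeta\Big(\frac{|X|}R\Big)\Big\},
$$
$$
\Theta=\vartheta+\max\{-g,\min\{g,\omega\}\},\qquad Z=\min\Big\{1,\frac{\|x\|_K}\ep\Big\}\,\Gamma(\Theta),
$$
with $\Theta=\vartheta$ where $g=0$, and $Z=0$ for $x=0$. The support of $g$ is a compact subset of the region where $\omega$ is smooth, so $Z$ is Lipschitz. It equals $\Gamma(\vartheta)$ on $\bd K\times\{0\}$.

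\emph{Step 3: the region $\|x\|_K>\ep$.}
Here $DZ=\Gamma'(\Theta)\otimes D\Theta$, so that
$$
0\le Q\le C\,\langle\xi,Jn(\Theta)\rangle^2\,|D\Theta|^2 .
$$
In this step $C$ does not depend on $\ep$ and $R$. Where $|\omega|\le g$, the vector $n(\Theta)$ is parallel to $\xi$ and $Q=0$. On the open set where $|\omega|>g$ we have $\Theta=\vartheta\pm g$. There $|D\Theta|\le C/\ep$ and
$$
|\langle\xi,Jn(\Theta)\rangle|=|\xi|\sin(|\omega|-g)\le|\xi|\sin|\omega|=|\langle\xi,Jn(\vartheta)\rangle| .
$$
On that set $g<\pi/2$, so $\|x\|_K<2\ep$, or $\rho<2\ep$, or $|X|>R$. Using Lemma \ref{grad}(ii) in the second case, we get
\begin{multline*}
\int_{\{\|x\|_K>\ep\}}y^aQ\le\frac C{\ep^2}\int_{\{\|x\|_K<2\ep\}}y^a|\xi|^2\\
+C\int_{\{\rho<2\ep\}}y^a|DU|^2+\frac C{\ep^2}\int_{\{|X|>R\}}y^a|DU|^2 .
\end{multline*}
The first term tends to $0$ with $\ep$: substitute $x=\ep x'$, recall that $\xi(0,y)=0$, and use dominated convergence by Lemma \ref{grad}(iii). Since $\E(U)<\infty$, the second term tends to $0$, and so does the third if $R=R(\ep)$ is large enough.

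\emph{Step 4: the region $\|x\|_K<\ep$.}
Here $Z(x,y)=Z_1(x/\ep)$, where $Z_1(x)=\|x\|_K\Gamma(\vartheta(x))$ is Lipschitz. Thus $Z_y=0$. The same substitution and dominated convergence give
$$
\lim_{\ep\to0}\ c_0\int_{\{\|x\|_K<\ep\}}y^aQ=m(K)\int_K\det DZ_1\,dx .
$$
By Stokes' theorem the last integral equals
$$
\frac12\int_0^{2\pi}\det(\Gamma,\Gamma')\,d\theta=\frac12\int_0^{2\pi}\varphi(\varphi+\varphi'')\,d\theta=\A(\varphi).
$$
Since Step 1 applies for each fixed $\ep$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Homothetic bodies clearly give equality. By homogeneity, it remains to prove that
\begin{equation}\label{qc}
\CC(K_\la)>1\qquad\text{if }\ \CC(K_0)=\CC(K_1)=1,\quad K_0\ne K_1,
\end{equation}
where $K_\la=(1-\la)K_0+\la K_1$ and both bodies are $G$-invariant.

By (\ref{strict}), $\varphi=h_{K_1}-h_{K_0}$ takes both signs. Being $G$-invariant, it vanishes at some direction interior to each chamber. These zeros divide the circle into arcs of length less than $\pi$, and Wirtinger's inequality on each arc gives $\A(\varphi)<0$.

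Convolve $h_{K_0}$ and $h_{K_1}$ with an even mollifier of width $\delta$ on the circle and add $\delta$. We obtain support functions of regular bodies $K_i^\delta\to K_i$. Their difference $\varphi^\delta$ tends to $\varphi$ in $H^1$, so $\A(\varphi^\delta)\to\A(\varphi)$. All the bodies $K_\la^\delta=(1-\la)K_0^\delta+\la K_1^\delta$ are regular and, for small $\delta$, lie between two fixed discs. By (\ref{pot}), $m(K_\la^\delta)$ is then bounded below by a positive constant.

By Proposition \ref{second}, there is $\gamma>0$, independent of small $\delta$, such that the continuous function $\la\mapsto\CC(K_\la^\delta)$ has upper second symmetric derivative less than $-2\gamma$ at each point of $(0,1)$. Therefore
$$
\CC(K_\la^\delta)-(1-\la)\,\CC(K_0^\delta)-\la\,\CC(K_1^\delta)-\gamma\la(1-\la)
$$
has no interior minimum, and so it is nonnegative. Letting $\delta\to0$ we get (\ref{qc}).
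\end{proof}

\section{The inequality for bodies of revolution}\label{secrev}

In this section $N\ge3$ and $N-2<p<N$; in particular $p>1$.

Let $\PP$ be the class of nonempty compact convex subsets of the $(r,t)$-plane which are symmetric about the vertical axis $r=0$. With $P\in\PP$ we associate
$$
K(P)=\{(x',t)\in\rn:(\|x'\|_S,t)\in P\},\qquad\Phi(P)=\Ca_p(K(P)).
$$
The bodies in Theorem \ref{rev} are of the form $K(P)$. The map $P\mapsto K(P)$ preserves unions and intersections. Since $h_{K(P)}(v,\tau)=h_P(h_S(v),\tau)$, it is continuous and preserves Minkowski combinations. Hence $\Phi$ is upper semicontinuous, homogeneous of degree one and invariant under vertical translations.

\begin{lemma}\label{exchange}
Let $P,Q\in\PP$ be neither points nor homothetic. Then there are $P_1,\dots,P_l\in\PP$ such that
$$
P_1+\dots+P_l=P+Q\qquad\text{and}\qquad\Phi(P_1)+\dots+\Phi(P_l)>\Phi(P)+\Phi(Q).
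$$
\end{lemma}

\begin{proof}
Suppose first that one of the sets, say $Q$, is a vertical segment. Then $\Phi(Q)=0$, while $P+Q$ has interior points and strictly contains a translate of $P$. By (\ref{strict}) we can take $l=1$.

In the remaining cases we claim that, after possibly interchanging $P$ and $Q$, there are homothetic copies $P'\subset Q'$ of them in $\PP$ with the following properties:
\begin{enumerate}
\item[(a)] $Q'$ has interior points, and $P'$ reaches neither the top nor the bottom height of $Q'$;
\item[(b)] $P'$ and $Q'$ have the same nonempty horizontal section at some height $t_0$.
\end{enumerate}
If one of the sets, say $P$, is a horizontal segment, then the other has interior points. We take $Q'=Q$, and for $P'$ its middle horizontal chord.

Otherwise both sets have interior points. Take copies $\tilde P,\tilde Q$ whose heights range exactly over $[-1,1]$. They are different, so we may assume $\tilde P\not\subset\tilde Q$. The origin is interior to both, so the largest $\varrho$ with $\varrho\tilde P\subset\tilde Q$ lies in $(0,1)$. The sets $P'=\varrho\tilde P$ and $Q'=\tilde Q$ satisfy (a), and $P'$ contains a point of $\bd Q'$. By symmetry (b) holds at the height of that point. This proves the claim.

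Now set
$$
R_\pm=P'\cup\big(Q'\cap\{\pm(t-t_0)\ge0\}\big).
$$
These sets are convex, because a segment in $Q'$ can meet the line $t=t_0$ only in $P'$. Moreover $R_+\cup R_-=Q'$ and $R_+\cap R_-=P'$, so $R_++R_-=P'+Q'$ by (\ref{val}). By (a), neither of them equals $Q'$. Thus (\ref{choquet}) and (\ref{strict}) give
$$
\Phi(R_+)^p+\Phi(R_-)^p\ge\Phi(P')^p+\Phi(Q')^p,\qquad\Phi(R_\pm)<\Phi(Q').
$$
In particular $\Phi(P')<\Phi(R_\pm)<\Phi(Q')$. Since $\tau\mapsto\tau^{1/p}$ is increasing and strictly concave,
$$
\Phi(R_+)+\Phi(R_-)>\Phi(P')+\Phi(Q').
$$
After a common dilation, we may assume that $P'$ and $Q'$ are translates of $\alpha P$ and $\beta Q$ with $\alpha,\beta\in(0,1)$. Up to a vertical translation, the required decomposition is
\[
P+Q=(1-\alpha)P+(1-\beta)Q+R_++R_- .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rev}]
Let $\PP_1$ consist of the sets in $\PP$ with mean width $1$ whose projection on the $t$-axis is centered at $0$. Through support functions, $\PP_1$ is a compact convex subset of $C(S^1)$. By homogeneity and translation invariance, it is enough to show that $\Phi$ is strictly concave on $\PP_1$.

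For $L\in\PP_1$ define
$$
\widehat\Phi(L)=\max\Big\{\int\Phi(P)\,d\pi(P):\ \int h_P\,d\pi(P)=h_L\Big\},
$$
where $\pi$ runs over the probability measures on $\PP_1$. These measures form a weakly compact set, on which $\int\Phi\,d\pi$ is upper semicontinuous. So the maximum exists and $\widehat\Phi$ is upper semicontinuous. It is clearly concave, hence an infimum of continuous affine functions, and it satisfies Jensen's inequality.

Centering and normalizing the summands in Lemma \ref{exchange}, we obtain
\begin{equation}\label{mid}
\widehat\Phi\Big(\frac{P+Q}2\Big)>\frac{\Phi(P)+\Phi(Q)}2\qquad\text{for }P\ne Q\text{ in }\PP_1 .
\end{equation}
Let $\pi$ be a maximizer for $L$. If $\pi$ were not a Dirac mass, Jensen's inequality and (\ref{mid}) would give
$$
\widehat\Phi(L)\ge\iint\widehat\Phi\Big(\frac{P+Q}2\Big)\,d\pi(P)\,d\pi(Q)>\int\Phi\,d\pi=\widehat\Phi(L),
$$
which is absurd. Therefore $\pi=\delta_L$ and $\widehat\Phi=\Phi$. Thus $\Phi$ is concave, and strictly so by (\ref{mid}).
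\end{proof}

\begin{remark}
The last inequality in the proof of Lemma \ref{exchange} needs $p>1$. This is why the planar range $0<p<1$ requires the different argument of Section \ref{secplane}.
\end{remark}

\section{Thin bodies and failure of the inequality}\label{secfail}

Before proving Theorem \ref{fail}, we compute how the energy of a flat ball changes when the ball is slightly thickened.

Let $k\ge1$ be an integer, $0<q<2$ and $p=k-q$. The equilibrium measure of the closed unit ball $B\subset\R^k$ has density $\psi(x)=c\,(1-|x|^2)^{-q/2}$, and its $k_p$-potential equals $V_p(B)$ everywhere on $B$; see \cite{La} and, for $p\le0$, \cite{PS1}. We extend $\psi$ by zero outside $B$.

Let $f\ge0$ be continuous on $B$, with $f(x)\le C\sqrt{1-|x|}$. For a compact set $P\subset\R^j$ put
$$
E_\ep(f,P)=\{(x,\ep f(x)v):x\in B,\ v\in P\}\subset\R^{k+j}
$$
and
$$
W(P)=\Ca_{-q}(P)^q=\max_\sigma\iint|v-v'|^q\,d\sigma(v)\,d\sigma(v'),
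$$
where $\sigma$ runs over the probability measures on $P$.

\begin{prop}\label{thin}
There is $b=b(k,q)>0$ such that, as $\ep\to0$,
$$
V_p(E_\ep(f,P))=V_p(B)-b\,\ep^q\,W(P)\int_B\psi^2f^q\,dx+o(\ep^q).
$$
\end{prop}

\begin{proof}
Let $\sigma$ realize $W(P)$. Varying $\sigma$ towards a Dirac mass, we see that $w(v)=\int|v-v'|^qd\sigma(v')\le W(P)$ on $P$. Let $\nu_\ep$ be the image of $\psi\,dx\otimes\sigma$ on $E_\ep=E_\ep(f,P)$, and set
$$
\chi(r,\tau)=k_p(r)-k_p\big(\sqrt{r^2+\tau^2}\big).
$$
This function is homogeneous of degree $-p$, decreasing in $r$ and increasing in $\tau\ge0$, and $0\le\chi\le\frac12\tau^2r^{-p-2}$. In particular $b=\int_{\R^k}\chi(|z|,1)\,dz$ is finite and positive. The potential of $\nu_\ep$ at the point $(x,\ep f(x)v)$ is $V_p(B)-\ep^qR_\ep$, where
$$
R_\ep=\ep^{-q}\iint\chi\big(|x-x'|,\ \ep|f(x)v-f(x')v'|\big)\,\psi(x')\,dx'\,d\sigma(v') .
$$

We first show that $0\le R_\ep\le C$ on $E_\ep$. Let $d=1-|x|$ and define $r_0>0$ by $r_0^2=\ep^2(d+r_0)$. For $|x-x'|\le r$, the second argument of $\chi$ is at most $C\ep\sqrt{d+r}$. Moreover
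$$
\int_{\{|x-x'|\le r\}}\psi(x')\,dx'\le Cr^k(d+r)^{-q/2}.
$$
Summing over dyadic annuli, the region $|x-x'|\le r_0$ contributes to $R_\ep$ at most
$$
C\ep^{-q}r_0^q(d+r_0)^{-q/2}\sum_{i\ge0}2^{-i(k-q/2)}\chi(2^{-i-1},C)\le C ;
$$
the series converges because $k-q/2>\max\{p,0\}$. The region $|x-x'|>r_0$ contributes at most
$$
C\ep^{2-q}r_0^{q-2}(d+r_0)^{1-q/2}\sum_{i\ge0}2^{i(q/2-1)}\le C .
$$

Next, for fixed $\delta>0$ the region $|x-x'|\ge\delta$ contributes $O(\ep^{2-q})$. In its complement we substitute $x'=x+\ep z$ and use dominated convergence. We find
\begin{equation}\label{Rlim}
R_\ep\to b\,\psi(x)f(x)^q\,w(v),
\end{equation}
uniformly for $v\in P$ and $x$ in compact subsets of the open ball.

Put $\Lambda=b\,W(P)\int_B\psi^2f^q$. Then $\int R_\ep\,d\nu_\ep\to\Lambda$, and so
$$
V_p(E_\ep)\le I_p(\nu_\ep)=V_p(B)-\ep^q\Lambda+o(\ep^q).
$$

For the opposite bound let $\mu_\ep$ be the equilibrium measure of $E_\ep$. By lower semicontinuity of $I_p$ and uniqueness, $\mu_\ep$ tends weakly to $\psi\,dx$ on $B\times\{0\}$. This measure does not charge $\{|x|=1\}$. Hence (\ref{Rlim}) and the bounds $R_\ep\le C$, $w\le W(P)$ give $\limsup\int R_\ep\,d\mu_\ep\le\Lambda$. Expanding $I_p(\mu_\ep-\nu_\ep)\ge0$, see (\ref{posdef}), we conclude that
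\[
V_p(E_\ep)\ge2\int\big(V_p(B)-\ep^qR_\ep\big)\,d\mu_\ep-I_p(\nu_\ep)\ge V_p(B)-\ep^q\Lambda+o(\ep^q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
It is enough to violate (\ref{bm}) with compact convex subsets of a subspace of $\rn$. Indeed, by monotonicity and upper semicontinuity, the violation persists after adding a small ball to both sets.

\emph{Case 1: $-1<p<-\frac12$.}
Here $k=1$ and $q=1-p\in(\frac32,2)$. For $\ell\ge2$ let $f_\ell(x)=\min\{1,x,\ell-x\}$ and consider the polygons
$$
H_{\ell,\ep}=\{(x,v)\in\R^2:0\le x\le\ell,\ |v|\le\ep f_\ell(x)\}=H_{2,\ep}+[0,\ell-2]\times\{0\}.
$$
Rescaling $[0,\ell]$ to $[-1,1]$ and applying Proposition \ref{thin} with $P=[-1,1]$, we obtain
$$
\Ca_p(H_{\ell,\ep})=c_1\ell+c_2\,\ep^qF(\ell)+o(\ep^q),
$$
where $c_1,c_2>0$ depend only on $p$ and
$$
F(\ell)=\int_0^{\ell/2}f_\ell(x)^q\Big(\frac1x+\frac1{\ell-x}\Big)^qdx .
$$
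If (\ref{bm}) held for all these polygons, $F$ would be concave on $[2,\infty)$.

With $u=\tau(1-\tau)$ we have
$$
F(\ell)=1+\ell^{1-q}\int_{1/\ell}^{1/2}u^{-q}\,d\tau+O(1/\ell)
$$
and
$$
\frac d{d\tau}\big[(1-2\tau)u^{1-q}\big]=(1-q)\,u^{-q}+(4q-6)\,u^{1-q}.
$$
Hence, as $\ell\to\infty$,
$$
F(\ell)=\frac q{q-1}+\frac{4q-6}{q-1}\,\ell^{1-q}\int_0^{1/2}u^{1-q}\,d\tau+O(1/\ell).
$$
Since $\frac32<q<2$, the function $F$ tends to a finite limit strictly from above. This is impossible for a concave function.

\medskip
Now let $-\frac12\le p<N-\frac52$. Choose the integer $k$ so that $q=k-p\in(\frac12,\frac32]$; then $1\le k\le N-2$. We construct the sets in $\R^k\times\R^2$. In both remaining cases we shall have
\begin{equation}\label{less}
\Ca_p\big((1-\la)K_0+\la K_1\big)<\min\{\Ca_p(K_0),\Ca_p(K_1)\}.
\end{equation}

\emph{Case 2: $\frac12<q<1$.}
Apply Case 1 with exponent $-q$. By homogeneity there are planar convex bodies $P_0,P_1$ containing the origin, and $\la\in(0,1)$, such that
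$$
W(P_0)=W(P_1)=1>W(P_\la),\qquad P_\la=(1-\la)P_0+\la P_1 .
$$
Let $g_\eta(x)=\min\{1,(1-|x|)/\eta\}$ and $K_i=E_\ep(g_\eta,P_i)$. These sets are convex, since $g_\eta$ is concave and $0\in P_i$.

Put $\eta'=\eta\min\{\la,1-\la\}$. If $x=(1-\la)x_0+\la x_1$ with $x_i\in B$, then $1-|x|\ge\min\{\la,1-\la\}(1-|x_i|)$, so $g_\eta(x_i)\le g_{\eta'}(x)$. Therefore
$$
(1-\la)K_0+\la K_1\subseteq E_\ep(g_{\eta'},P_\la).
$$
Since $q<1$, we have $\psi\in L^2(B)$, and $\int\psi^2g_\eta^q\to\int\psi^2$ as $\eta\to0$. Fix $\eta$ so small that $W(P_\la)\int\psi^2g_{\eta'}^q<\int\psi^2g_\eta^q$. Then Proposition \ref{thin} gives (\ref{less}) for small $\ep$.

\emph{Case 3: $1\le q\le\frac32$.}
Let $f(x)=\sqrt{1-|x|^2}$, $P_0=[-1,1]\times\{0\}$ and $P_1=\{0\}\times[-1,1]$. The sets $K_i=E_\ep(f,P_i)$ are flat ellipsoids. Since $f^2$ is concave,
$$
\tfrac12(K_0+K_1)\subseteq E_\ep(f,P),
$$
where $P$ is the disc of radius $1/\sqrt2$ centered at the origin.

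Equal masses at the endpoints of $P_i$ give $W(P_i)\ge2^{q-1}\ge1$. On the other hand, every probability measure $\sigma$ on $P$ satisfies
$$
\iint|v-v'|^2\,d\sigma\,d\sigma\le2\int|v|^2d\sigma\le1 ,
$$
so $W(P)\le1$ by Jensen's inequality. Equality would force $|v-v'|=1$ almost everywhere for a maximizing $\sigma$, whereas $\sigma\otimes\sigma$ charges every neighborhood of the diagonal. Thus $W(P)<W(P_i)$, and Proposition \ref{thin} gives (\ref{less}) with $\la=\frac12$ for small $\ep$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Akman, \emph{Brunn-Minkowski inequality for $p$-capacity of compact sets}, arXiv:2610.28421 (2026).

\bibitem{BS} C. Bianchini, P. Salani, \emph{Concavity properties for elliptic free boundary problems}, arXiv:0810.4842 (2008).

\bibitem{B} C. Borell, \emph{Capacitary inequalities of the Brunn-Minkowski type}, Math. Ann. 263 (1983), 179--184.

\bibitem{BHS} S. V. Borodachov, D. P. Hardin, E. B. Saff, \emph{Discrete Energy on Rectifiable Sets}, Springer, New York, 2019.

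\bibitem{BCH} A. Burchard, R. Choksi, E. Hess-Childs, \emph{On the strong attraction limit for a class of nonlocal interaction energies}, Nonlinear Anal. 198 (2020), 111844.

\bibitem{CJL} L. A. Caffarelli, D. Jerison, E. H. Lieb, \emph{On the case of equality in the Brunn-Minkowski inequality for capacity}, Adv. Math. 117 (1996), 193--207.

\bibitem{CaS} L. A. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CL} C. Clark, R. S. Laugesen, \emph{Brunn-Minkowski inequalities for Riesz capacity in all dimensions}, arXiv:2611.19258 (2026).

\bibitem{CoS} A. Colesanti, P. Salani, \emph{The Brunn-Minkowski inequality for $p$-capacity of convex bodies}, Math. Ann. 327 (2003), 459--479.

\bibitem{Co} R. Connelly, \emph{Rigidity and energy}, Invent. Math. 66 (1982), 11--33.

\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, Berlin, 1972.

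\bibitem{Lo} L. Lov\'asz, \emph{Submodular functions and convexity}, in: Mathematical Programming, The State of the Art, Springer, Berlin, 1983, 235--257.

\bibitem{NR} M. Novaga, B. Ruffini, \emph{Brunn-Minkowski inequality for the $1$-Riesz capacity and level set convexity for the $1/2$-Laplacian}, J. Convex Anal. 22 (2015), 1125--1134.

\bibitem{PS1} G. P\'olya, G. Szeg\H{o}, \emph{\"Uber den transfiniten Durchmesser (Kapazit\"atskonstante) von ebenen und r\"aumlichen Punktmengen}, J. Reine Angew. Math. 165 (1931), 4--49.

\bibitem{PS2} G. P\'olya, G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, Princeton, 1951.

\bibitem{Po} Ch. Pommerenke, \emph{\"Uber die Kapazit\"at der Summe von Kontinuen}, Math. Ann. 139 (1959), 127--132.

\bibitem{S} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

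\end{thebibliography}
\end{document}
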